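# Noetherian PI Hopf Algebras That Are Not Finite over Any Commutative Subalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over every field of characteristic zero we construct a pointed affine noetherian PI Hopf algebra that is not finitely generated, as a left or right module, over any commutative subalgebra. Noether normalization therefore fails for PI quantum groups, even if the base is not required to be central or compatible with the coproduct. For each $n$ we also construct such a Hopf algebra whose $n\times n$ matrix ring is not finite over any commutative subalgebra.

## 1. Introduction

The coordinate ring of an affine algebraic group is a finite module over a polynomial ring. The standard noncommutative affine Hopf algebras satisfying a polynomial identity behave similarly. Quantum groups at roots of unity, modular enveloping algebras, and group algebras of abelian-by-finite groups are all finite extensions $A\subset H$ of commutative algebras. Their representations are studied through the resulting finite morphism to the classical space $\operatorname{spec}A$. For instance, Letzter [8] determined when the fibers of such a morphism, for a centralizing Hopf extension, are orbits of winding automorphisms. This paper concerns the prior question of whether an affine noetherian PI Hopf algebra must be a finite extension of a commutative algebra at all.

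Brown asked whether one can always take $A$ to be a normal Hopf subalgebra, or to be the center [2, Questions B and E]. Gelaki and Letzter [7] answered the first question negatively, and many counterexamples to the second are now known (see [3, §3.2]). The examples in [7] come from Lie superalgebras $\mathfrak g$ with abelian even part, so they are still finite over the polynomial ring $U(\mathfrak g_0)$. They leave intact the weakest form of both questions, in which $A$ is only required to be commutative. Without a coproduct this form is false, by an example of Sarraillé [12]. However, a coproduct forces considerable regularity: Wu and Zhang [13] proved that every affine noetherian PI Hopf algebra is Auslander–Gorenstein and Cohen–Macaulay.

We show that the weakest form fails for Hopf algebras too. Over any field of characteristic zero we construct pointed affine noetherian PI Hopf algebras $H_m$, of Gelfand–Kirillov dimension $6m$. The main theorem, (2.9), states that (a) $H_1$ is not a finitely generated left or right module over any commutative subalgebra, and (b) the same is true of $M_n(H_m)$ whenever $m>20n^2$.

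The construction adapts to superalgebras an example of Brown, Gilmartin and Zhang [5, Theorem 5.6], in which two nonprimitive generators are forced by their coproducts to have a cubic commutator. Their example is a domain and is not PI. Here the commutator is nilpotent, so a polynomial identity holds, and the problem is to show that no change of generators can remove it. A commutative subalgebra over which the Hopf algebra is finite would produce a finite dimensional module of a special kind (2.8), and a trace calculation excludes such modules (2.7).

The result has two limitations, discussed in (3.2). The algebras $H_m$ are not semiprime, and for fixed $m$ a sufficiently large matrix ring over $H_m$ is finite over a commutative subalgebra. The semiprime and Morita invariant forms of the question are not settled here.

## 2. Noetherian PI Hopf Algebras without Noether Normalization

The Hopf algebras are defined in (2.4), and the main theorem is (2.9).

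### 2.1 Preliminaries

The base field $k$ has characteristic zero, and subalgebras contain $1$. See [9] for noetherian rings and [10] for Hopf algebras.

(i) In a superalgebra, $[\ ,\ ]$ denotes the supercommutator. In this section, tensor products of superalgebras are multiplied according to the sign rule. The signed flip $\tau(u\otimes v)=(-1)^{|u||v|}v\otimes u$ is then an algebra automorphism of a tensor square.

(ii) Let $A$ be a Hopf superalgebra. Its *bosonization* is the algebra $A\oplus A\sigma$, where $\sigma^2=1$ and $\sigma u=(-1)^{|u|}u\sigma$. It is an ordinary Hopf algebra, in which $\sigma$ is grouplike and $u\in A$ has coproduct $\sum u_1\sigma^{|u_2|}\otimes u_2$. Its antipode is bijective if that of $A$ is. See [11] and [7, 2.4].

(iii) For $1\le i,j\le4$, put $\omega_{ij}=(-1)^{i+1}$ if $i+j=5$, and put $\omega_{ij}=0$ otherwise. Symbols having a subscript outside $\{1,2,3,4\}$ are understood to be zero. Then $\omega_{ji}=-\omega_{ij}$, and for $1\le i,j,l\le 4$,
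$$
\sum_p\omega_{pj}\omega_{pl}=\delta_{jl},\qquad
\omega_{i-1,j}+\omega_{i,j-1}=0,\qquad
\omega_{i+1,j}+\omega_{i,j+1}=0. \tag{1}
$$
For two quadruples $\xi=(\xi_i)$ and $\eta=(\eta_i)$ in an algebra, write
$$
\omega(\xi,\eta)=\sum_{i,j}\omega_{ij}\,\xi_i\otimes\eta_j,\qquad
\langle\xi,\eta\rangle=\sum_{i,j}\omega_{ij}\,\xi_i\eta_j .
$$

### 2.2

Let $\mathfrak h$ be the Lie superalgebra with even basis $c$ and odd basis $\alpha_i,\beta_i,\theta_i$ ($1\le i\le4$), whose only nonzero brackets of basis elements are given by
$$
[\alpha_i,\beta_j]=[\beta_j,\alpha_i]=\omega_{ij}c.
$$
Define linear operators on $\mathfrak h$ by
$$
D_a(\beta_i)=-\theta_i,\qquad D_b(\alpha_i)=\theta_i,\qquad
D_e(\xi_i)=\xi_{i-1}\quad(\xi=\alpha,\beta,\theta),
$$
all other values on the basis being zero. The operators $D_a$ and $D_b$ are derivations because they kill $c$ and have central image. The operator $D_e$ is a derivation by the second identity in (1). These three derivations commute, so we can form the semidirect product
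$$
\mathfrak g=\mathfrak h\rtimes(ka\oplus kb\oplus ke),
$$
in which $a,b,e$ are commuting even elements acting by $D_a,D_b,D_e$.

Let $U=U(\mathfrak g)$, with its usual Hopf superalgebra structure, and set
$$
t=\langle\theta,\theta\rangle=2(\theta_1\theta_4-\theta_2\theta_3).
$$
The $\theta_i$ supercommute with every basis element of $\mathfrak g$ except $e$, and $[e,t]=0$ by the third identity in (1). Hence $t$, like $c$, is central in $U$.

### 2.3

Define even elements of $\mathfrak g\otimes\mathfrak g\subset U\otimes U$ by
$$
s=a\otimes c+\omega(\alpha,\theta),\qquad s'=b\otimes c+\omega(\beta,\theta),
$$
$$
r=s-\tau(s),\qquad r'=s'-\tau(s').
$$

**Lemma.** (i) *The elements $r$ and $r'$ commute with $\Delta(U)$.*

(ii) $[r,r']=ct\otimes1+1\otimes ct-\Delta(ct)$.

*Proof.* (i) By (1), the only nonzero brackets of $s$ or $s'$ with coproducts of basis elements of $\mathfrak g$ are
$$
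[\Delta\beta_l,s]=\theta_l\otimes c+c\otimes\theta_l=-[\Delta\alpha_l,s'],
\qquad
[\Delta b,s]=\omega(\theta,\theta)=-[\Delta a,s'].
$$
Each of these is fixed by $\tau$. Since $\tau$ also fixes $\Delta(U)$ pointwise, (i) follows.

(ii) In $[s,\tau(s')]$ and $[\tau(s),s']$, the entries in each tensor position supercommute, so both brackets vanish. Thus $[r,r']=[s,s']+\tau([s,s'])$. Now $[a\otimes c,b\otimes c]=0$, while
$$
[a\otimes c,\omega(\beta,\theta)]=[\omega(\alpha,\theta),b\otimes c]=-(1\otimes c)\,\omega(\theta,\theta),
$$
$$
[\omega(\alpha,\theta),\omega(\beta,\theta)]
=-\sum\omega_{ij}\omega_{pl}\,[\alpha_i,\beta_p]\otimes\theta_j\theta_l=-c\otimes t .
$$
Consequently,
$$
[r,r']=-c\otimes t-t\otimes c-2(c\otimes1+1\otimes c)\,\omega(\theta,\theta).
$$
This is the stated formula, because $\Delta(t)=t\otimes1+1\otimes t+2\omega(\theta,\theta)$ and $c$ is primitive. ∎

### 2.4

Let $A$ be obtained from $U$ by adjoining two even generators $z$ and $w$, which commute with $U$ and satisfy
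$$
[z,w]=-ct .
$$
Thus $A$ is the Ore extension $U[z][w;\,ct\,\partial/\partial z]$.

Put $X=\{a,b,e,z,w\}$, and set $D_z=D_w=0$. Then $A$ is generated by $U(\mathfrak h)$ and $X$, subject to the relations
$$
[x,u]=D_x(u),\qquad [z,w]=-ct,\qquad [x,y]=0\ \text{ if }\{x,y\}\ne\{z,w\}, \tag{2}
$$
for $x,y\in X$ and $u\in U(\mathfrak h)$. By the PBW theorem, the ordered monomials in $X$ form a basis of $A$ as a left $U(\mathfrak h)$-module.

Extend the structure maps of $U$ by
$$
\Delta(z)=z\otimes1+1\otimes z+r,\qquad \Delta(w)=w\otimes1+1\otimes w+r',
$$
$$
\varepsilon(z)=\varepsilon(w)=0,\qquad S(z)=-z,\qquad S(w)=-w.
$$
By (2.3), $\Delta$ respects the new relations. Coassociativity and the counit axiom hold on $z$ and $w$ because $r$ and $r'$ are sums of tensors of primitive elements. Since $S(ct)=-ct$, the map $S$ extends to an involutive anti-automorphism of the superalgebra $A$. The antipode axiom holds on $z$ and $w$ because multiplication sends $r$ and $r'$ to zero. Hence $A$ is a Hopf superalgebra.

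For $m\geq1$, let $H_m$ be the bosonization of the Hopf superalgebra $A^{\otimes m}$. We write $u^{(\mu)}$ for the copy of $u\in A$ in the $\mu$th factor.

**Proposition.** *$H_m$ is a pointed affine noetherian PI Hopf algebra, with bijective antipode, of Gelfand–Kirillov dimension $6m$.*

*Proof.* Filter $H_m$ by giving degree $0$ to $\sigma$, degree $1$ to the copies of $\mathfrak g$, and degree $2$ to the copies of $z$ and $w$. The associated graded algebra is a finite module over a central polynomial ring in $6m$ variables. So $H_m$ is affine and noetherian, of the stated dimension. This is also a coalgebra filtration, with initial term $k+k\sigma$, and so $H_m$ is pointed [10, 5.3.4]. The antipode is bijective by (2.1ii).

Finally, $H_m$ is a finite module over the subalgebra generated by all copies of $X\cup\{c,t\}$. That subalgebra is commutative modulo the ideal generated by the central nilpotent elements $t^{(\mu)}$, and so it is PI. A ring that is a finite module over a PI subring is PI (see [7, 3.4]). ∎

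### 2.5

(i) Let $\Lambda=U(\mathfrak h)/(c^2)$. This finite dimensional algebra is graded by *weight*, the odd generators having weight $1$ and $c$ having weight $2$. It is local, and its radical $\Lambda^+$ is the sum of the components of positive weight. Each $D_x$ induces a weight preserving derivation of $\Lambda$.

(ii) Every $D_x$ kills $\theta_1$, and so acts on
$$
\overline\Lambda=\Lambda/(\theta_1)=U(\mathfrak h/k\theta_1)/(c^2).
$$
We keep the same names for elements of $\Lambda$ and their images. In $\overline\Lambda$ we have $t=-2\theta_2\theta_3$. Therefore, by the PBW theorem,
$$
c^2=t^2=0\quad\text{and}\quad ct\ne0\quad\text{in }\overline\Lambda. \tag{3}
$$

(iii) There is a second grading on $\overline\Lambda$, by *height*, in which $\alpha_i,\beta_i,\theta_i$ have height $i$ and $c$ has height $5$. Then $t$ also has height $5$. The derivations $D_a$ and $D_b$ preserve height, and $D_e$ lowers it by $1$.

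Call an element of $\Lambda$ or $\overline\Lambda$ *invariant* if it is killed by $D_a$, $D_b$ and $D_e$.

### 2.6 Lemma

(i) *Every invariant element of weight $1$ in $\Lambda$ lies in $k\theta_1$.*

(ii) *Every invariant element of weight $2$ in $\overline\Lambda$ is a linear combination of $c$, $t$, and elements of height at most $4$.*

*Proof.* (i) Applying $D_b$ and $D_a$ shows that no $\alpha_i$ or $\beta_i$ occurs. The kernel of $D_e$ on the span of the $\theta_i$ is $k\theta_1$.

(ii) The height components of an invariant element are invariant. So let $u$ be invariant, of weight $2$ and height $h\ge5$. We must show that $u\in kc+kt$.

Modulo $kc$, the weight $2$ component of $\overline\Lambda$ is the exterior square of the weight $1$ component. It is the direct sum of six $D_e$-stable subspaces, spanned by the products of types
$$
\alpha\alpha,\quad\alpha\beta,\quad\beta\beta,\quad\alpha\theta,\quad\beta\theta,\quad\theta\theta.
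$$
The component of $u$ of each type is killed by $D_e$. On the last subspace, $D_e$ acts by
$$
\theta_3\theta_4\mapsto\theta_2\theta_4\mapsto\theta_2\theta_3\mapsto0,
$$
and its kernel there is $kt$.

Consider one of the other types $\xi\eta$, where $\xi$ is $\alpha$ or $\beta$. Regard the corresponding component of $u$ as a tensor
$$
\sum_i\lambda_i\,\xi_i\otimes\eta_{h-i},
$$
which is alternating if $\xi=\eta$. The indices $i$ for which $\xi_i\otimes\eta_{h-i}\neq0$, if there are any, form an interval beginning at $h-4$. Put $\lambda_{h-5}=0$. For each $i\ge2$ in this interval, the coefficient of $\xi_{i-1}\otimes\eta_{h-i}$ in the image under $D_e$ is $\lambda_i+\lambda_{i-1}$, and this must vanish. If $h\ge6$, it follows that all $\lambda_i=0$. If $h=5$, it follows that $\lambda_i=(-1)^{i+1}\lambda_1$, and so the component is a multiple of $\langle\xi,\eta\rangle$.

Hence, modulo $kc+kt$,
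$$
u\equiv p_1\langle\alpha,\alpha\rangle+p_2\langle\alpha,\beta\rangle+p_3\langle\beta,\beta\rangle+p_4\langle\alpha,\theta\rangle+p_5\langle\beta,\theta\rangle
$$
for some scalars $p_i$. Since $c$ and $t$ are invariant,
$$
D_b(u)=2p_1\langle\alpha,\theta\rangle+p_2\langle\beta,\theta\rangle+p_4t,
\qquad
-D_a(u)=p_2\langle\alpha,\theta\rangle+2p_3\langle\beta,\theta\rangle+p_5t .
$$
The elements $\langle\alpha,\theta\rangle$, $\langle\beta,\theta\rangle$, $t$ are linearly independent in $\overline\Lambda$, so every $p_i$ is zero. ∎

### 2.7

The following is the obstruction on which the main theorem rests.

**Proposition.** *Let $W$ be a finite dimensional left $A/(c^2)$-module that is free over $\Lambda$. If $xW\subseteq\Lambda^+W$ for all $x\in X$, then $W=0$.*

*Proof.* Let $v_1,\dots,v_d$ be a $\Lambda$-basis of $W$. For $x\in X$, write
$$
xv_p=\sum_q\varphi^x_{pq}v_q,\qquad \varphi^x\in M_d(\Lambda^+).
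$$
Since $x(uv)=D_x(u)v+u(xv)$ for $u\in\Lambda$ and $v\in W$, the matrix of $xy$ on this basis is $D_x(\varphi^y)+\varphi^y\varphi^x$. The relations (2) therefore give
$$
D_x(\varphi^y)=\varphi^x\varphi^y-\varphi^y\varphi^x
\qquad\text{for }x\in\{a,b,e\},\ y\in\{z,w\}, \tag{4}
$$
$$
\varphi^z\varphi^w-\varphi^w\varphi^z=ct\,I_d. \tag{5}
$$

Let $\varphi^x_j$ denote the component of $\varphi^x$ of weight $j$, and note that $\varphi^x_0=0$. Let $y\in\{z,w\}$. The weight $1$ part of (4) says that the entries of $\varphi_1^y$ are invariant. By (2.6i), they lie in $k\theta_1$.

From now on we work in $M_d(\overline\Lambda)$, where $\varphi^z_1=\varphi^w_1=0$. The right side of (4) then has no terms of weight less than $3$, and so the entries of $\varphi^z_2$ and $\varphi^w_2$ are invariant. By (2.6ii), there are $M,N,M',N'\in M_d(k)$ such that
$$
\varphi_2^z\equiv cM+tN,\qquad \varphi_2^w\equiv cM'+tN',
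$$
modulo terms of height at most $4$.

Now take the part of (5) of weight $4$ and height $10$. Only the displayed terms contribute. Since $c$ and $t$ are central, (3) yields
$$
(MN'-N'M)+(NM'-M'N)=I_d .
$$
Taking traces gives $d=0$. ∎

The constructions above commute with extension of scalars, so the proposition holds over every extension field of $k$.

### 2.8

Let $B$ be the factor of $H_m$ by the squares of the central elements $c^{(1)},\dots,c^{(m)}$. Let $L=\Lambda^{\otimes m}$, a finite dimensional local algebra with radical $L^+$. By (2.4), $B$ is a free left $L$-module. Since $L^+$ is stable under conjugation by $\sigma$ and under each $\operatorname{ad}x^{(\mu)}$, for $x\in X$, the subspace $L^+B$ is an ideal of $B$. The factor ring is
$$
R=B/L^+B=T\oplus T\sigma\cong T\times T,
$$
where $T$ is the commutative polynomial ring in the $5m$ variables $x^{(\mu)}$.

**Lemma.** *Suppose that $M_n(B)$ is a finitely generated right module over a commutative subalgebra $C$. Then there exist an extension field $k'$ of $k$ and a nonzero left $B\otimes k'$-module $W$ that is free of rank at most $2n$ over $L\otimes k'$. If $n=1$, then $W$ can be chosen so that $T$ acts on $W/L^+W$ by scalars.*

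*Proof.* (a) *A polynomial subalgebra of $C$.* The space of rows $P=R^n$ is a $T$-$C$-bimodule, free of rank $2n$ over $T$ and finitely generated over $C$. Let $E$ be the commutative subalgebra of $\operatorname{End}_T(P)$ generated by $T$ and the image $\overline C$ of $C$. Then $E$ is a finite $T$-module, and so is affine. Also, $E$ is integral over $\overline C$, since it has a faithful module that is finitely generated over $\overline C$. Hence $E$ is finite over an affine subalgebra of $\overline C$.

Apply Noether normalization to this affine subalgebra, and lift the variables to $C$. We obtain a polynomial algebra $Z\subseteq C$ over which $P$ is finitely generated and faithful. Let $K$ be the field of fractions of $Z$, and let $k'$ be an algebraic closure of $K$. Set
$$
W_0=B^n\otimes_Zk',\qquad V_0=W_0/L^+W_0=P\otimes_Zk' .
$$
Then $W_0$ is a left $B\otimes k'$-module, and $V_0$ is nonzero and finite dimensional over $k'$.

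(b) *Freeness.* Because $B^n$ is free over $L$, multiplication gives isomorphisms of right $Z$-modules
$$
\bigl((L^+)^i/(L^+)^{i+1}\bigr)\otimes P\;\cong\;(L^+)^iB^n/(L^+)^{i+1}B^n .
$$
As $k'$ is flat over $Z$, it follows that $\dim_{k'}W_0=\dim_kL\cdot\dim_{k'}V_0$. By Nakayama's lemma, $W_0$ is generated over $L\otimes k'$ by $\dim_{k'} V_0$ elements. It is therefore free.

(c) *Each character of $T$ occurs at most $2n$ times as a composition factor of $V_0$.* Let $F$ be the field of fractions of $T$, and put $P_K=P\otimes_ZK$. A nonzero element of $T$ acts injectively on $P$, and hence bijectively on the finite dimensional $K$-space $P_K$. So $P_K$ is an $F\otimes K$-module.

The $F$-span of the image of $P$ in $P_K$ has dimension at most $2n$. Nonzero elements of $Z$ act injectively, and hence bijectively, on this span, which is therefore all of $P_K$. Thus $P_K$ has length at most $2n$ over $F\otimes K$.

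Each composition factor is a field $F'$, generated by $T$ and $K$, and finite and separable over $K$. So $F'\otimes_Kk'$ is a direct sum of one-dimensional modules, indexed by the $K$-embeddings of $F'$ into $k'$. Distinct embeddings have distinct restrictions to $T$, and (c) follows.

(d) *If $n=1$, then $T$ acts diagonalizably on $V_0$.* In this case $P_K=R\otimes_ZK$ is a localization of the reduced commutative ring $R$. It is therefore a finite product of finite separable extensions of $K$. Hence $V_0$ is a product of copies of $k'$, on which $T$ acts by multiplication.

(e) *A direct summand.* By (2), each $\operatorname{ad}x^{(\mu)}$ is locally nilpotent on $B$. Consequently, the generalized eigenspaces of $x^{(\mu)}$ in a finite dimensional $B\otimes k'$-module are submodules. Decomposing successively, we obtain a nonzero direct summand $W$ of $W_0$ on which each $x^{(\mu)}$ has a single eigenvalue. By (b), $W$ is projective, and hence free, over the local ring $L\otimes k'$. The summand $W/L^+W$ of $V_0$ involves only one character of $T$. The lemma now follows from (c) and (d). ∎

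### 2.9 Theorem

*Let $k$ be a field of characteristic zero, and let $H_m$ be the pointed affine noetherian PI Hopf algebras of* (2.4).

(i) *$H_1$ is not finitely generated, as a left or right module, over any commutative subalgebra.*

(ii) *If $m>20n^2$, then $M_n(H_m)$ is not finitely generated, as a left or right module, over any commutative subalgebra.*

*Proof.* Suppose that $M_n(H_m)$ is finite on one side over a commutative subalgebra. The antipode and matrix transposition together give an anti-automorphism of $M_n(H_m)$, so we may assume that it is finite on the right. The same then holds for its factor ring $M_n(B)$. Let $k'$ and $W$ be as in (2.8), extend scalars to $k'$, and put $V=W/L^+W$.

(i) Here $m=n=1$, and each $x\in X$ acts on $V$ by a scalar $\lambda_x$. The operators $x-\lambda_x$, together with the given action of $\Lambda$, satisfy (2). They make $W$ a nonzero $A/(c^2)$-module, free over $\Lambda$, in which every generator in $X$ maps $W$ into $\Lambda^+W$. This contradicts (2.7).

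(ii) Consider the linear map
$$
(k')^m\longrightarrow \operatorname{End}_{k'}(V)^5,\qquad
(\lambda_\mu)\longmapsto\Bigl(\sum_\mu\lambda_\mu x^{(\mu)}\big|_V\Bigr)_{x\in X}.
$$
Its target has dimension at most $20n^2$, and so its kernel contains a nonzero vector $(\lambda_\mu)$. After renumbering the factors and rescaling, we may assume that $\lambda_1=1$. For $x\in X$, put $x'=\sum_\mu\lambda_\mu x^{(\mu)}$.

Let $I$ be the ideal of $L$ generated by the copies of $\Lambda^+$ in the factors $2,\dots,m$. The subspace $IW$ is stable under $L$ and under every $x^{(\mu)}$. The quotient $W'=W/IW$ is free over $L/I=\Lambda$, and $W'/\Lambda^+W'=V\neq0$.

For $u$ in the first copy of $\Lambda$, and for $x,y\in X$, we have
$$
[x',u]=D_x(u),\qquad [x',y']=\sum_\mu\lambda_\mu^2\,[x,y]^{(\mu)} .
$$
The terms with $\mu\ge2$ lie in $I$. Hence the operators $x'$ on $W'$ satisfy (2), and they make $W'$ an $A/(c^2)$-module. By the choice of the $\lambda_\mu$, they act as zero on $V$. This again contradicts (2.7). ∎

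### 2.10 Remark

Part (ii) also restricts the finite extensions of $H_m$. Let $H'$ be any algebra that contains $H_m$ and is free of rank $n$ as a left $H_m$-module. Right multiplication embeds $H'$ in $M_n(H_m)$, and $M_n(H_m)\cong(H')^n$ as a right $H'$-module. So if $m>20n^2$, then $H'$ is not a finitely generated right module over a commutative subalgebra.

## 3. Finite Morphisms to Classical Spaces

We now compare the preceding examples with the cases in which a commutative base is known to exist, and indicate what is left open.

### 3.1

The quantum function algebra of a semisimple group $G$, at a suitable root of unity, is finite over a central Hopf subalgebra isomorphic to the coordinate ring of $G$ [6]. This is the extension that motivates [8]. More generally, over an algebraically closed field, an affine Hopf algebra that is finite over a normal commutative Hopf subalgebra is finite over its center [4, §2.2]. So is every affine noetherian PI Hopf algebra of finite global dimension (see [3, §3.3]). In low dimension no coproduct is needed: Braun [1] proved that a semiprime affine noetherian PI algebra of Krull dimension two is finite over a commutative subalgebra.

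Being finite over a commutative subalgebra passes to homomorphic images and to finite extensions. By (2.9i), $H_1$ cannot be obtained by any sequence of these two operations from the algebras just listed, or from the examples in [7]. It is nevertheless Auslander–Gorenstein and Cohen–Macaulay, by [13].

### 3.2

(i) The formulas in (2.4) also define a Hopf algebra in odd characteristic $p$. There $x^{p^2}$ is central for every $x\in X$, because $\operatorname{ad}(x^{p^2})=(\operatorname{ad}x)^{p^2}$ kills the generators. The resulting Hopf algebra is finite over its center, so the restriction on the characteristic in (2.9) is needed for these examples.

(ii) Some bound on $n$ is needed in (2.9ii), because $M_{16}(H_1)$ is finite over a commutative subalgebra. To see this, let $\Gamma$ be the Clifford algebra on generators $\gamma_i,\gamma'_i$ ($1\le i\le4$), with
$$
\gamma_i\gamma'_j+\gamma'_j\gamma_i=\omega_{ij}
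$$
and with all other anticommutators zero. The quadratic form is split, so $\Gamma\cong M_{16}(k)$. By (1), the assignments $\gamma_i\mapsto\gamma_{i-1}$ and $\gamma'_i\mapsto\gamma'_{i-1}$ define a derivation of $\Gamma$. This derivation is $\operatorname{ad}\nu$ for some even $\nu\in\Gamma$. In the ordinary tensor product $H_1\otimes\Gamma$, set
$$
u=\sum\omega_{ij}\,\theta_i\sigma\otimes\gamma_j,\qquad
v=\sum\omega_{ij}\,c\,\theta_i\sigma\otimes\gamma'_j .
$$
By (1), $uv-vu=-ct$, and $e+\nu$ commutes with $u$ and $v$. Hence the elements
$$
a,\quad b,\quad c,\quad e+\nu,\quad z+u,\quad w-v
$$
generate a commutative subalgebra $C$.

Let $J$ be the nilpotent ideal generated by the $\theta_i$. Modulo $J$, the algebra $H_1\otimes\Gamma$ is finite over $k[a,b,c,e,z,w,\nu]$. This in turn is finite over the image of $C$, since $\nu$ is algebraic. Each $J^i/J^{i+1}$ is finitely generated over $(H_1\otimes\Gamma)/J$, and so $H_1\otimes\Gamma$ is finite over $C$. The same construction, with $8m$ Clifford generators, applies to $M_{16^m}(H_m)$.

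(iii) Thus, for affine noetherian PI Hopf algebras, being finite over a commutative subalgebra need not descend from a matrix ring, and the least matrix size at which it holds can be arbitrarily large. Two questions remain. Is some matrix ring over every affine noetherian PI Hopf algebra finite over a commutative subalgebra? Is every semiprime affine noetherian PI Hopf algebra itself finite over a commutative subalgebra?
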